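\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\def\pf{\noindent{\em Proof}: }
\def\stop{\hfill$\Box$\medskip}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\hG{\hat{G}}
\def\ep{\epsilon}
\def\tr{\mathrm{tr}\,}

\begin{document}

\title{Conformal Criteria for the Existence of Minimal Surfaces in Asymptotically Flat $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give conformally invariant conditions under which time-symmetric vacuum initial data contain an apparent horizon. Let $g$ be a metric of nonnegative scalar curvature on $S^3$, and let $G_P$ be the Green's function of its conformal Laplacian at $P$. We prove that if $\int R\,dV<\ep_0\sqrt{T}$, where $T$ is the lifespan of the Ricci flow of $g$ and $\ep_0$ is an absolute constant, then $(S^3\setminus\{P\},G_P^4g)$ contains a closed minimal surface for all $P$ in a set of positive measure. No other bound on curvature, volume or diameter is assumed. The same conclusion holds if $Ric(g)\ge0$ and the Yamabe constant of $g$ is smaller than an absolute constant. This is a converse to a non-existence result of Miao. An example shows that in this converse the point $P$ cannot be prescribed.
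\end{abstract}

\section{Introduction}

A time-symmetric initial data set for the vacuum Einstein equations is a Riemannian $3$-manifold of zero scalar curvature. An {\em apparent horizon} in it is a closed minimal surface. Schoen and Yau \cite{SY} showed that enough matter in a large enough region forces a horizon to exist, and by \cite{MSY} so does nontrivial topology. For asymptotically flat vacuum data on $\R^3$ neither mechanism is available. One would like to know when the gravitational field forms a horizon by itself.

Such data arise from conformal classes on $S^3$. Put
$$
Q(u)=\int\big(8|\nabla u|^2+Ru^2\big)dV,\qquad Y(S^3,[g])=\inf_{u\neq0}\frac{Q(u)}{\|u\|_{L^6}^2}.
$$
If the Yamabe constant $Y(S^3,[g])$ is positive, then $L=-8\triangle+R$ has a positive Green's function $G_P$ at each point $P$. The {\em blow-up}
$$
X_P=(S^3\setminus\{P\},\,G_P^4\,g)
$$
is asymptotically flat and scalar flat. Up to scale it depends only on $[g]$ and $P$. Miao \cite{Miao} posed the problem of finding conformally invariant conditions that decide whether $X_P$ has a horizon.

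On the side of non-existence, Miao used the method of Bray and Neves \cite{BN} to show that a horizon forces $Y(S^3,[g])<Y(RP^3,[g_0])$, where $g_0$ is round. He deduced a volume condition that excludes horizons in classes of positive Ricci curvature. The existence results we know of all need control on the geometry of one metric in the class. Beig and \'O Murchadha \cite{BO} treated sequences converging to a scalar flat metric. Yan \cite{Yan} assumed a lower bound on Ricci curvature and volume, an upper bound on diameter, and that $R>0$ is small in $L^r$ for some $r>\frac32$. Miao \cite{Miao} treated the collapsing Berger spheres. For criteria of a different kind, in terms of quasi-local mass, see \cite{ST}. For blow-ups at two points, where a horizon always exists, see \cite{DH}.

Our first result requires no such control. Every metric $g$ on $S^3$ generates a unique Ricci flow through singularities \cite{KL,BK}. Let $T(g)$ be the time at which this flow becomes empty. It is at least the first singular time of the ordinary Ricci flow. Both $\sqrt{T(g)}$ and $\int R\,dV$ scale as lengths, and we define the conformal invariant
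$$
\mathcal{H}(S^3,[g])=\inf\Big\{\,T(\bar g)^{-1/2}\int R(\bar g)\,dV_{\bar g}\ \Big|\ \bar g\in[g],\ R(\bar g)\ge0\Big\}.
$$

\begin{thm}\label{t1}
There is an absolute constant $\ep_0>0$ with the following property. If $Y(S^3,[g])>0$ and $\mathcal{H}(S^3,[g])<\ep_0$, then $X_P$ contains a closed embedded stable minimal surface for all $P$ in a set of positive measure.
\end{thm}

The Ricci flow can be removed from the statement. The hyperspherical radius $\mathrm{Rad}(g)$ is the supremum of all $\rho$ for which $(S^3,g)$ has a smooth $1$-Lipschitz map of nonzero degree to the round sphere of radius $\rho$.

\medskip
\noindent{\bf Corollary} {\em If $R(g)\ge0$ and $\int R\,dV\le\frac13\ep_0\,\mathrm{Rad}(g)$, then the conclusion of Theorem \ref{t1} holds.}
\medskip

Like the theorem of Schoen and Yau, this compares scalar curvature with a radius and involves nothing else. It applies, for instance, to every metric $g\ge g_0$ with $R\ge0$ and $\int R\,dV\le\ep_0/3$. Under Yan's hypotheses $T(g)$ is bounded below by \cite{Simon}. Thus Theorem \ref{t1} applies in his setting with only the $L^1$ norm of $R$ small, although it gives a set of points $P$ where Yan's theorem gives all of them.

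Our second result concerns the conformal classes studied in \cite{Miao}.

\begin{thm}\label{t2}
There is an absolute constant $\ep_1>0$ with the following property. If $[g]$ contains a metric with $Ric\ge0$ and $Y(S^3,[g])<\ep_1$, then $X_P$ contains a closed embedded stable minimal surface for all $P$ in a set of positive measure.
\end{thm}

For these classes, then, the Yamabe constant decides the question outside a fixed interval. No blow-up has a horizon if $Y\ge Y(RP^3,[g_0])$, and some blow-ups do if $Y<\ep_1$. The Berger spheres are a special case. We have not optimized the constants, and we do not know whether the Ricci hypothesis in Theorem \ref{t2} can be dropped.

The proofs look for a surface around $P$ whose area in $X_P$ is smaller than that of any surface bisecting a certain probability measure. This measure is a heat kernel measure, of the Ricci flow in Theorem \ref{t1} and of the fixed metric in Theorem \ref{t2}. By work of Hein--Naber \cite{HN} and Bamler \cite{Bam}, such measures satisfy Poincar\'e inequalities with absolute constants, which take the place of curvature bounds. The main difficulty is collapse. We show that a collapsed flow is effectively at most two-dimensional, so that $G_P$ grows slowly towards a typical pole. Slow growth is also what produces the horizon in Miao's Berger spheres.

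In the last section we give metrics with $Ric>0$ and arbitrarily small Yamabe constant for which one particular blow-up has no horizon.

\section{Heat kernel measures}

From now on $M=S^3$, and $g$ is a metric with $R\ge0$. Then $R\not\equiv0$, and $G(x,y)=G_y(x)$ is positive and symmetric. By a {\em flow} $\M$ we mean one of the following spacetimes, with time slices $\M_t$ and $\M_0=(M,g)$.
\begin{itemize}
\item[(I)] The singular Ricci flow starting from $g$. It has $R\ge0$, and $T(g)<\infty$.
\item[(II)] The static spacetime $(M,g)\times[0,\infty)$, in the case $Ric(g)\ge0$.
\end{itemize}
Let $K$ be the heat kernel of $\Box=\partial_t-\triangle$, constructed in case (I) by Lai \cite{Lai}. For $z\in\M_t$ and $0\le s<t$ put
$$
d\nu_{z,s}=K(z;\cdot)\,dV\ \text{ on }\M_s,\qquad S(z,s)=-\int\log K(z;\cdot)\,d\nu_{z,s}.
$$
We abbreviate $\nu_z=\nu_{z,0}$ and $S(z)=S(z,0)$. The {\em Nash entropy}
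$$
N(z)=S(z)-\tfrac32\log(4\pi e\,t)
$$
is scale invariant, and it is very negative where the flow is collapsed. We use the following known facts. All constants in them are absolute, apart from the indicated dependence on $p$.

\begin{itemize}
\item[(a)] The $\nu_{z,s}$ are probability measures, and $\nu_{z,s}=\int\nu_{w,s}\,d\nu_{z,r}(w)$ for $s<r<t$. For $y\in M$, the function $K(\cdot\,;y)$ is positive, solves $\Box K=0$, and has integral at most $1$ on each time slice.

\item[(b)] If $f$ is Lipschitz on $M$, then $f_t(z)=\int f\,d\nu_z$ satisfies $|\nabla f_t|(z)\le\int|\nabla f|\,d\nu_z$.

\item[(c)] If $u$ is a bounded Lipschitz function on $\M_s$ with $\int u\,d\nu_{z,s}=0$, and $p\ge1$, then
$$
\int|u|^pd\nu_{z,s}\le C_p(t-s)^{p/2}\int|\nabla u|^pd\nu_{z,s},\qquad
\int e^u\,d\nu_{z,s}\le e^{(t-s)\sup|\nabla u|^2}.
$$

\item[(d)] The tensor $I_z=\int d_z\log K\otimes d_z\log K\,d\nu_z$ on $\M_t$ has eigenvalues at most $\frac1{2t}$, and $\int|\nabla_z\log K|^4d\nu_z\le Ct^{-2}$.

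\item[(e)] $N\le0$ and
$$
-\partial_sS(z,s)=\int\big(|\nabla\log K(z;\cdot)|^2+R\big)\,d\nu_{z,s}\le\frac{3}{2(t-s)},
$$
where the term $R$ is omitted in case (II).
\end{itemize}

For smooth Ricci flows, and in case (II), see \cite{Perelman,LY,HN} and \cite[Sections 2, 4, 5, 11]{Bam}. For singular flows, the basic properties of $K$ are in \cite[Section 5]{Lai}, and the gradient, Poincar\'e and entropy estimates are extended in \cite[Section 4]{Li}.

We recall why singularities do no harm. On bounded time intervals $R$ is proper and integrable, and where $R$ is large the flow has bounded geometry at scale $R^{-1/2}$ \cite{KL}. So there are compactly supported cutoff functions $\zeta_\Lambda=\zeta(R/\Lambda)$, equal to $1$ on $\{R\le\Lambda\}$, with
\begin{equation}\label{cut}
|\nabla\zeta_\Lambda|^2+|\partial_t\zeta_\Lambda|+|\triangle\zeta_\Lambda|\le C\Lambda .
\end{equation}
Moreover $K(z;\cdot)=O(R^{-j})$ for every $j$ as $R\to\infty$ \cite[Theorem 5.6]{Lai}. Inserting $\zeta_\Lambda$ and letting $\Lambda\to\infty$ gives
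\begin{equation}\label{dual}
\frac{d}{ds}\int u\,d\nu_{z,s}=\int\Box u\,d\nu_{z,s}
\end{equation}
whenever $u$, $\nabla u$ and $\Box u$ grow at most polynomially in $R$. This identity contains the maximum principle, and with it the usual proofs of (b)--(d) apply unchanged. It also covers every use of (\ref{dual}) below. Indeed, after any positive time the functions $K(\cdot\,;y)$, $y\in M$, lie between two positive constants, so interior estimates bound their derivatives by powers of $R$.

The last part of the next proposition is Bamler's heat kernel bound \cite[Section 7]{Bam}. We include a short proof that covers both kinds of flow.

\begin{prop}\label{p1}
Let $z\in\M_t$.
\begin{itemize}
\item[(i)] The variance of $\log K(z;\cdot)$ with respect to $\nu_{z,s}$ is at most $C$.
\item[(ii)] $\Box S=\tr I$ and $|\nabla S|\le Ct^{-1/2}$. If $t/e\le s<t$ and $p>0$, then $\int e^{-pS}d\nu_{z,s}\le C_p\,e^{-pS(z)}$.
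\item[(iii)] $K(z;y)\le Ce^{-S(z)}$ for all $y\in M$.
\end{itemize}
\end{prop}

\pf For (i), apply (c) to truncations of $\log K(z;\cdot)$ and use (e).

The identity in (ii) follows from $\Box(K\log K)=-|\nabla K|^2/K$. We have
$$dS=-\int(\log K+S)\,d_z\log K\,d\nu_z,$$
so (i) and (d) give the gradient bound. By (\ref{dual}) and (d), the $\nu_{z,s}$-mean of $S$ is at least $S(z)-\frac32$. The exponential bound then follows from (c).

For (iii), fix $y$ and let $Z=\sup_zK(z;y)e^{S(z)}$. This is finite, because $K(z;y)\le C(g)\max\{1,t^{-3/2}\}$, $N\le0$ and $S\le\log Vol(M)$. Given $z$, rescale so that $t=1$. By (e), $S(z,\frac12)\ge S(z)-C$. So by (i), for large $B$ the set
$$W=\{w\in\M_{1/2}\mid K(z;w)>Be^{-S(z)}\}$$
has $\nu_{z,1/2}(W)\le C(\log B)^{-2}$. By (a), (ii) and the Cauchy--Schwarz inequality,
$$
K(z;y)\le Be^{-S(z)}+Z\int_We^{-S}d\nu_{z,1/2}\le\Big(B+\frac{CZ}{\log B}\Big)e^{-S(z)}.
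$$
Hence $Z\le2B$ for a large absolute constant $B$. \stop

\section{Loss of a dimension under collapse}

In $\R^3$ the entropy $S$ drops by $\frac32$ when the time is divided by $e$. We show that in a collapsed flow it drops on average by little more than $1$, as it does in $\R^2$. This parallels the fact that collapsed Ricci limit spaces lose a dimension \cite{CC}. The proof uses a heat kernel embedding, as in \cite{BBG}. The induced metric $I$ is, up to normalization, the Fisher metric studied by Chow and Koirala \cite{CK}.

\begin{prop}\label{p2}
For every $\ep>0$ there is $Y_\ep$ such that, if $z\in\M_t$ and $N(z)\le-Y_\ep$, then
$$
0\le S(z)-\int S\,d\nu_{z,t/e}\le1+\ep .
$$
\end{prop}

\pf Rescale so that $z\in\M_1$, and suppose $N(z)\le-Y$ with $Y$ large. Let $\ell$ be the least eigenvalue of $I$. By (d) we have $\tr I\le\frac1s+\ell$ on $\M_s$. So (\ref{dual}) gives
\begin{equation}\label{drift}
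0\le S(z)-\int S\,d\nu_{z,1/e}=\int_{1/e}^1\!\int\tr I\,d\nu_{z,s}\,ds\le1+\int_{1/e}^1\!\int\ell\,d\nu_{z,s}\,ds .
\end{equation}

Define $\Psi:\M_s\to L^2(M)$ by $\Psi(w)=2\sqrt{K(w;\cdot)}$. It pulls the $L^2$ metric back to $I$. Put $B(w)=\int|\nabla_w^2\log K|^2d\nu_w$. By (d), $|\nabla^2\Psi|^2\le C(B+1)$ for $s\ge1/e$. The Bochner formula $\Box(|\nabla K|^2/K)\le-2K|\nabla^2\log K|^2$ gives $\Box\,\tr I\le-2B$. Hence, by (\ref{dual}) and (d),
\begin{equation}\label{hess}
\int_{1/e}^1\!\int|\nabla^2\Psi|^2d\nu_{z,s}\,ds\le C .
\end{equation}

Fix $s\in[1/e,1-\ep]$, and write $K_z=K(z;\cdot)$. On $\{\ell>\ep/2\}\subset\M_s$ the map $\Psi$ is an immersion. There $I$ is comparable to the metric of $\M_s$, with constants depending on $\ep$, and the mean curvature of $\Psi$ satisfies $|H|\le C_\ep|\nabla^2\Psi|$. Since $\sqrt\ell$ is the least singular value of $d\Psi$, we also have $|\nabla\sqrt\ell|\le|\nabla^2\Psi|$.

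For compactly supported $\varphi\ge0$, the Michael--Simon inequality \cite{MS} states that
$$
\Big(\int\varphi^{3/2}dV_I\Big)^{2/3}\le C\int\big(|\nabla\varphi|_I+\varphi|H|\big)\,dV_I .
$$
Its constant does not depend on the codimension. It therefore holds for immersions into a Hilbert space, by projection onto finite-dimensional subspaces. Apply it to $\varphi=\zeta_\Lambda\,\xi(\ell)K_z$, where $\xi=0$ on $[0,\frac23\ep]$ and $\xi=1$ on $[\ep,\infty)$, and let $\Lambda\to\infty$. Using (e), we obtain
\begin{align*}
\int_{\{\ell\ge\ep\}}K_z^{1/2}d\nu_{z,s}&\le C_\ep\Big(\int\big(|\nabla\log K_z|+|\nabla^2\Psi|\big)d\nu_{z,s}\Big)^{3/2}\\
&\le C_\ep\Big(1+\int|\nabla^2\Psi|^2d\nu_{z,s}\Big).
\end{align*}

On the other hand, by (e) the mean of $\log K_z$ is $-S(z,s)\ge-S(z)\ge Y-C$. Proposition \ref{p1}(i) therefore gives $\nu_{z,s}\{K_z\le e^{Y/2}\}\le CY^{-2}$. Combining these two estimates with (\ref{hess}), we find
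$$
\int_{1/e}^{1-\ep}\nu_{z,s}\{\ell\ge\ep\}\,ds\le CY^{-2}+C_\ep e^{-Y/4}.
$$
Since $\ell\le e/2$, the right side of (\ref{drift}) is at most $1+3\ep$ when $Y$ is large. Replacing $\ep$ by $\ep/3$ finishes the proof. \stop

\section{The distribution of the Green's function}

Fix $x\in\M_1$ and put $\nu=\nu_x$. We write $\nu(f)=\int f\,d\nu$. The number $v=e^{S(x)}$ is the effective volume occupied by $\nu$, and we normalize by it:
$$
d\mu=\frac{dV}{v},\qquad d\nu=k\,d\mu,\qquad\E(f)=\int_M|\nabla f|^2d\mu,\qquad\hG=vG .
$$
By Proposition \ref{p1}(iii), the definition of $S$, and (e),
\begin{equation}\label{k}
0<k\le C,\qquad\nu(\log k)=0,\qquad\int|\nabla k|^2d\mu\le C .
\end{equation}
Put $U(y)=\nu(\hG_y)$ and $\theta=\nu(U)$. We call $x$ {\em $A$-admissible} if
\begin{equation}\label{adm}
\theta\ge\frac1A\qquad\text{and}\qquad\int e^{13(N(x)-N)}\,d\nu_{x,t}\le A\quad\text{for all }0<t<1 .
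\end{equation}
Until the end of the proof of Proposition \ref{p7}, we assume that $x$ is $A$-admissible and allow constants to depend on $A$.

We pass from scale $1$ to smaller scales by a Markov chain. Fix $n\ge1$ and let $t_j=e^{-j}$. Start at $z_0=x$, choose $z_{j+1}$ according to $\nu_{z_j,t_{j+1}}$ for $j<n$, and finally choose $z_*\in M$ according to $\nu_{z_n}$. By (a), $z_j$ has law $\nu_{x,t_j}$ and $z_*$ has law $\nu$.

For a Lipschitz function $f$ on $M$, the sequence $X_j=f_{t_j}(z_j)$ is a martingale with $X_0=\nu(f)$. By (c),
\begin{align}
\mathbb{E}\big[\,|X_{j+1}-X_j|^p\mid z_j\big]&\le C_p\,t_j^{p/2}\int|\nabla f_{t_{j+1}}|^p\,d\nu_{z_j,t_{j+1}},\label{inc}\\
\mathbb{E}\,|f(z_*)-X_n|^p&\le C_p\,t_n^{p/2}\int|\nabla f|^pd\nu.\label{last}
\end{align}
By (b) and Proposition \ref{p1}(iii), on $\M_t$ we have
\begin{equation}\label{grad}
|\nabla f_t|^2\le Ce^{S(x)-S}\,\E(f)=Ct^{-3/2}e^{N(x)-N}\,\E(f).
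\end{equation}

\begin{prop}\label{p3}
\begin{itemize}
\item[(i)] $\|f-\nu(f)\|_{L^5(\nu)}\le C\,\E(f)^{1/2}$ for all Lipschitz $f$. In particular, $\|f\|_{L^5(\nu)}\le C\,\E(f)^{1/2}$ if $\nu\{f=0\}\ge\frac12$.
\item[(ii)] There is a constant $C_0$ such that $\lambda_0=C_0\theta$ satisfies $2\sup U\le\lambda_0$, and
$$\nu\{\hG_y\ge\lambda\}\le C\lambda^{-5/2}\qquad\text{for all }y\in M,\ \lambda\ge\lambda_0 .$$
\end{itemize}
\end{prop}

\pf (i) Assume $\E(f)=1$. By (a), (b) and (\ref{k}), $\int|\nabla f_t|^2d\nu_{x,t}\le C$. H\"older's inequality, (\ref{grad}) and (\ref{adm}) give
$$
\int|\nabla f_t|^5d\nu_{x,t}\le\Big(\int|\nabla f_t|^2d\nu_{x,t}\Big)^{7/8}\Big(\int|\nabla f_t|^{26}d\nu_{x,t}\Big)^{1/8}\le Ct^{-39/16}.
$$
By (\ref{inc}), $\|X_{j+1}-X_j\|_{L^5}\le Ct_j^{1/80}$. Sum over $j$, use (\ref{last}), and let $n\to\infty$.

(ii) We have $LU=k$. For $a\ge2\theta$ the set $Z_a=\{U>a\}$ has $\nu(Z_a)\le\frac12$. Test the equation with $u=(U-a)_+$. Since $R\ge0$, part (i) gives
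$$\|u\|_{L^5(\nu)}^2\le C\E(u)\le C\nu(u)\le C\|u\|_{L^5(\nu)}\,\nu(Z_a)^{4/5}.$$
Thus $\nu(Z_b)\le C(b-a)^{-5}\nu(Z_a)^4$ for $b>a$. Stampacchia's iteration yields $U\le2\theta+C$. This is at most $C_0\theta/2$ for a suitable $C_0$, because $\theta\ge1/A$.

Testing $LG_y=\delta_y$ with $f=\min\{\hG_y,\lambda\}$ shows that, for every $\lambda>0$,
\begin{equation}\label{energy}
\E(\min\{\hG_y,\lambda\})\le\lambda .
\end{equation}
If $\lambda\ge\lambda_0$, then $\nu(f)\le\lambda/2$. So (i) gives $\nu\{f=\lambda\}\le C\lambda^{-5}\lambda^{5/2}$. \stop

Under collapse, the tail improves greatly once a small part of $\nu$ is discarded.

\begin{prop}\label{p4}
Let $\lambda=e^{n/8}\ge\lambda_0$, and suppose $N(x)\le-Y_{1/64}-2n$. Then there is a measure $\nu'\le\nu$ with $\nu'(M)\ge1-C/n$ such that
$$\nu'\{\hG_y\ge\lambda\}\le C\lambda^{-9}\qquad\text{for all }y\in M.$$
\end{prop}

\pf Write $S(z_j)=S(x)+m_j-\sum_{i<j}d_i$, where
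$$d_i=S(z_i)-\int S\,d\nu_{z_i,t_{i+1}}\ge0$$
and $m_j$ is a martingale with $m_0=0$. By (c) and Proposition \ref{p1}(ii), the increments of $m_j$ have variance at most $C$. By Kolmogorov's inequality, the event $\mathcal{G}=\{\max_{j\le n}|m_j|\le n/64\}$ has probability at least $1-C/n$.

On $\mathcal{G}$ we have $N(z_j)\le N(x)+2n$, so Proposition \ref{p2} gives $d_j\le1+\frac1{64}$. Hence on $\mathcal{G}$
\begin{equation}\label{good}
t_j\,e^{S(x)-S(z_j)}\le e^{n/32}\qquad\text{for all }j\le n.
\end{equation}
Define $\nu'(F)=\mathbb{P}(\mathcal{G}\cap\{z_*\in F\})$.

Let $f=\min\{\hG_y,\lambda\}$, so that $\E(f)\le\lambda$ and $X_0\le\lambda/2$. If $z_j$ satisfies the inequality in (\ref{good}), then (\ref{inc}), (\ref{grad}) and Proposition \ref{p1}(ii) give
$$\mathbb{E}\big[\,|X_{j+1}-X_j|^{36}\mid z_j\big]\le C(\lambda e^{n/32})^{18}.$$
Therefore $\|1_{\mathcal{G}}(X_n-X_0)\|_{L^{36}}\le Cn(\lambda e^{n/32})^{1/2}$, and
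$$
\mathbb{P}\big(\mathcal{G}\cap\{X_n-X_0\ge\lambda/4\}\big)\le C\big(n^2e^{n/32}/\lambda\big)^{18}\le C\lambda^{-9}.
$$
By (\ref{last}) with $p=2$,
$$\mathbb{P}\{f(z_*)-X_n\ge\lambda/4\}\le Ct_n/\lambda=C\lambda^{-9}.$$
If $\mathcal{G}$ occurs and $\hG_y(z_*)\ge\lambda$, then one of these two events occurs. \stop

\section{Narrow necks and horizons}

For a set $F\subset M$ of finite perimeter put
$$\A_P(F)=\frac1v\int_{\partial F}\hG_P^4\,dA .$$
Up to a constant factor this is the perimeter of $F$ in $X_P$. We first construct a neighborhood of $P$ with small perimeter. A superlevel set of $\hG_P$ is not enough, since it may extend into regions of large volume that $\nu$ hardly sees. We cut those regions off along a level set of $k$.

\begin{prop}\label{p5}
Let $0<\delta,\eta<1$ and $\lambda\ge\lambda_0$. Let $\nu'\le\nu$ be a measure with $\nu'\{\hG_y\ge\lambda\}\le\eta$ for all $y\in M$. Then every $P$ outside a set of $\nu'$-measure at most $\delta$ has a neighborhood $E$ with
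$$
\nu(E)\le C_\delta\,\eta,\qquad\A_P(E)\le C_\delta\big(\lambda^{7/2}\eta^{1/2}+\eta^{3/20}\big).
$$
\end{prop}

\pf By the first two statements in (\ref{k}) and Markov's inequality, there is $a=a(\delta)>0$ with $\nu\{k<4a\}\le\delta/3$. Choose Lipschitz functions $\chi$ and $\tilde\chi$ of $k$, with values in $[0,1]$, such that
\begin{itemize}
\item $\chi=0$ where $k\le a$, and $\chi=1$ where $k\ge2a$;
\item $\tilde\chi=1$ where $a\le k\le2a$, and $\tilde\chi=0$ where $k\le a/2$ or $k\ge3a$.
\end{itemize}
By (\ref{k}), $\E(\chi)+\E(\tilde\chi)\le C_\delta$. Put
$$
w=(\hG_P-\lambda)_+,\qquad J(P)=\int w^{16/7}\big(|\nabla\chi|^2+|\nabla\tilde\chi|^2\big)d\mu .
$$
For each $y$, the hypothesis and Proposition \ref{p3}(ii) give
$$
\int(\hG_y-\lambda)_+^{16/7}d\nu'\le C\int_0^\infty s^{9/7}\min\{\eta,s^{-5/2}\}\,ds\le C\eta^{3/35}.
$$
Since $\hG$ is symmetric, it follows that $\int J\,d\nu'\le C_\delta\eta^{3/35}$. Symmetry also gives $\int\nu\{\hG_P\ge\lambda\}\,d\nu'(P)\le\eta$. So outside a set of $\nu'$-measure at most $\delta$,
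\begin{equation}\label{typ}
k(P)\ge4a,\qquad\nu\{\hG_P\ge\lambda\}\le3\eta/\delta,\qquad J(P)\le C_\delta\,\eta^{3/35}.
\end{equation}

Fix such a $P$. Because $R\ge0$, the function $w^{8/7}$ is subharmonic away from $P$, and $\tilde\chi$ vanishes near $P$. Integration by parts shows that $u=\tilde\chi\,w^{8/7}$ satisfies
$$\E(u)\le\int w^{16/7}|\nabla\tilde\chi|^2d\mu\le J(P).$$
Also $\nu\{u=0\}\ge\frac12$, and $k\ge a/2$ on the support of $u$. So Proposition \ref{p3}(i) gives $\int u^5d\mu\le C_\delta J(P)^{5/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{wall}
\int w^4|\nabla\chi|\,d\mu\le J(P)^{1/2}\Big(\int u^5d\mu\Big)^{1/2}\le C_\delta J(P)^{7/4}\le C_\delta\,\eta^{3/20}.
\end{equation}

Let $\phi=\lambda^{-1}(\min\{\hG_P,3\lambda\}-2\lambda)_+$. Then $\E(\phi)\le3/\lambda$ by (\ref{energy}), and $\hG_P\le2w$ on the support of $\phi$. Using (\ref{typ}) and (\ref{wall}), we get
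\begin{align*}
\int\hG_P^4\,|\nabla(\chi\phi)|\,d\mu&\le(3\lambda)^4\,\mu\{k\ge a,\ \hG_P\ge\lambda\}^{1/2}\,\E(\phi)^{1/2}+16\int w^4|\nabla\chi|\,d\mu\\
&\le C_\delta\big(\lambda^{7/2}\eta^{1/2}+\eta^{3/20}\big).
\end{align*}
By the coarea formula, $E=\{\chi\phi>\sigma\}$ has the required perimeter for some $\sigma\in(0,1)$. It is a neighborhood of $P$, and it is contained in $\{\hG_P\ge\lambda\}$. \stop

Next we show that the region behind the neck is wide.

\begin{prop}\label{p6}
Suppose $U(P)\ge\theta/2$, and let $E\subset M$ be measurable. There is a probability measure $\rho$ on $M$ with smooth density such that $\rho(E)\le C\nu(E)$ and
$$
\A_P(F)\ge c\,\theta^4\qquad\text{whenever}\quad\tfrac13\le\rho(F)\le\tfrac23 .
$$
\end{prop}

\pf By Proposition \ref{p3}(ii) and $\theta\ge1/A$, there is a constant $C_1$ with $\nu\big((\hG_P-C_1\theta)_+\big)\le\theta/4$. Put $\varphi=\min\{\hG_P/\theta,\,C_1\}^4$. By Jensen's inequality, (\ref{energy}) and (\ref{k}),
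$$0\le\varphi\le C,\qquad\nu(\varphi)\ge4^{-4},\qquad\nu(|\nabla\varphi|)\le C .$$

Let $\tau\in(0,1)$, and recall that $\nu=\int\nu_z\,d\nu_{x,\tau}(z)$. The set of $z\in\M_\tau$ with $\nu_z(\varphi)\ge4^{-4}/2$ has $\nu_{x,\tau}$-measure at least $c$. By Markov's inequality and (\ref{adm}), it contains a point $z$ with
$$\nu_z(|\nabla\varphi|)\le C,\qquad\nu_z(E)\le C\nu(E),\qquad e^{N(x)-N(z)}\le C.$$
These constants do not depend on $\tau$. Put $\rho=\nu_z$ and $b=\rho(\varphi)$. By Proposition \ref{p1}(iii), $\rho\le C\tau^{-3/2}\mu$.

If $\frac13\le\rho(F)\le\frac23$, then $b1_F$ has $L^1(\rho)$-distance at least $b/3$ from every constant. Apply (c) with $p=1$ to $\varphi$, and by approximation to $\varphi1_F$. This gives
$$
\frac b3\le\int|\varphi1_F-\rho(\varphi1_F)|\,d\rho+\int|\varphi-b|\,d\rho\le C\tau^{-1}\theta^{-4}\A_P(F)+C\sqrt\tau .
$$
Since $b\ge4^{-4}/2$, it remains to fix $\tau$ small. \stop

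\begin{prop}\label{p7}
For every $A$ there are constants $\theta_0(A)$ and $Y_0(A)$ with the following property. Suppose $x\in\M_1$ is $A$-admissible, and either $\theta\ge\theta_0(A)$ or $N(x)\le-Y_0(A)$. Then $X_P$ contains a closed embedded stable minimal surface for all $P$ in a set of positive measure.
\end{prop}

\pf Since $U\le C_0\theta$ and $\nu(U)=\theta$, we have $\nu\{U\ge\theta/2\}\ge3\delta$ for some $\delta=\delta(A)>0$. We apply Proposition \ref{p5} with this $\delta$, in one of two ways.

First take $\nu'=\nu$, $\lambda=\lambda_0$ and $\eta=C\lambda_0^{-5/2}$. For large $\theta$ this gives $\nu(E)\le C\theta^{-5/2}$ and $\A_P(E)\le C\theta^{9/4}$. So $\nu(E)$ and $\theta^{-4}\A_P(E)$ are as small as we wish if $\theta\ge\theta_0(A)$.

If instead $1/A\le\theta\le\theta_0(A)$, take $\nu'$ and $\lambda=e^{n/8}$ from Proposition \ref{p4}, and $\eta=C\lambda^{-9}$. Then $\nu(E)\le C\lambda^{-9}$ and $\A_P(E)\le C\lambda^{-1}$. If $n=n(A)$ is large, then $\nu'(M)\ge1-\delta$, and again $\nu(E)$ and $\theta^{-4}\A_P(E)$ are as small as we wish. This choice of $n$ determines $Y_0(A)$.

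In both cases there is a set of points $P$, of $\nu$-measure at least $\delta$, to which Propositions \ref{p5} and \ref{p6} both apply. For such $P$, the set $\Omega=M\setminus E$ is bounded in $X_P$ and satisfies
$$\rho(\Omega)>\tfrac23,\qquad\A_P(\Omega)<c\,\theta^4,$$
where $\rho$ and $c$ are those of Proposition \ref{p6}.

The end of $X_P$ is foliated by strictly mean convex spheres $\partial B_r$, $r\ge r_0$. We may assume that $\Omega\subset B_{r_0}$ and $\rho(X_P\setminus B_{r_0})<\frac16$. Let $F$ minimize $\A_P$ among sets $F\subset B_{r_0+1}$ with $\rho(F)\ge\frac12$. Then $\A_P(F)<c\,\theta^4$, so $\rho(F)>\frac23$ by Proposition \ref{p6}. Thus $F\cap B_{r_0}$ is also a competitor. By mean convexity it has strictly smaller perimeter, unless $F\subset B_{r_0}$ up to a null set.

Neither constraint is therefore active, and $F$ minimizes perimeter among all sufficiently small perturbations. By the regularity theory for area minimizing boundaries, $\partial F$ is a smooth closed embedded stable minimal surface. It is not empty, because $F$ is bounded and has positive volume. \stop

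To bound $\theta$ from below, we use the Cauchy--Schwarz inequality for the form $Q$:
\begin{equation}\label{var}
\theta=v\iint G\,d\nu\,d\nu\ge v\,\frac{\nu(\psi)^2}{Q(\psi)}\qquad\text{for every }\psi\neq0.
\end{equation}

\medskip
\noindent{\em Proof of Theorem \ref{t1}}: Choose $g$ in the conformal class with $R\ge0$ and $\int R\,dV<\ep_0\sqrt{T(g)}$, and use the flow (I). For any $x\in\M_1$ take $\psi=K(x;\cdot)$ in (\ref{var}). Jensen's inequality gives $\nu(\psi)\ge1/v$. Proposition \ref{p1}(iii) and (e) give $Q(\psi)\le C/v$. Hence $\theta\ge c_0$ for an absolute constant $c_0>0$. Put $A_0=\max\{e^{13},1/c_0\}$.

The number $N_*=\inf_{\M}N$ is finite, since $T(g)<\infty$ and $K(z;y)\le C(g)\,t^{-3/2}$ for $z\in\M_t$, $y\in M$. Suppose first that $N_*\le-Y_0(A_0)-1$. Choose $x$ with $N(x)\le N_*+1$, and rescale so that $x\in\M_1$. Then $N(x)-N\le1$ everywhere. So $x$ is $A_0$-admissible and $N(x)\le-Y_0(A_0)$, and Proposition \ref{p7} applies.

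Otherwise $-Y_0(A_0)-1\le N\le0$ everywhere. Rescale so that $T(g)=2$, and take any $x\in\M_1$. It is $A_1$-admissible for an absolute constant $A_1$, and $v\ge c$. Taking $\psi=1$ in (\ref{var}), we get
$$\theta\ge\frac{v}{\int R\,dV}\ge\frac{c}{\ep_0}.$$
If $\ep_0$ is small, then $\theta\ge\theta_0(A_1)$, and Proposition \ref{p7} applies again. \stop

\noindent{\em Proof of the Corollary}: It suffices to show that $T(g)\ge\mathrm{Rad}(g)^2/6$. Let $F$ be a smooth $1$-Lipschitz map of nonzero degree to the sphere of radius $\rho$ in $\R^4$. Extend it to $\M$ by $F(z)=\int F\,d\nu_z$. By (b) it is $1$-Lipschitz on each time slice. Hence $\Box|F|^2\ge-6$, and $|F|^2\ge\rho^2-6t$ on $\M_t$.

Suppose $\M_t$ is empty for some $t<\rho^2/6$. Then $F$ stays away from the origin. Let $\omega$ be a closed $3$-form on $\R^4\setminus\{0\}$ with integral $1$ over spheres about the origin. For large $\Lambda$, Stokes' theorem gives
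$$\deg F=\pm\int_{\M}d\zeta_\Lambda\wedge F^*\omega .$$
Where $R$ is large, interior estimates give $|\partial_tF|=|\triangle F|\le CR^{1/2}$. By (\ref{cut}), the integral is at most a fixed multiple of $\iint_{\{R\ge\Lambda\}}R\,dV\,dt$, which tends to $0$ as $\Lambda\to\infty$. So $\deg F=0$, a contradiction. \stop

\noindent{\em Proof of Theorem \ref{t2}}: Choose $g$ in the conformal class with $Ric\ge0$, and use the flow (II). The Li--Yau bounds \cite{LY} give $S(z)=\log Vol\,B(z,\sqrt t)+O(1)$ for $z\in\M_t$. By volume comparison,
$$N(x)-N(z)\le3\log(1+d(x,z))+C\qquad\text{for }x\in\M_1,\ z\in\M_t,\ t<1.$$
The measures $\nu_{x,t}$ have Gaussian tails. So the second condition in (\ref{adm}) holds at every $x\in\M_1$, with an absolute constant.

Suppose that $Q(\phi)\ge\kappa\,Vol\{\phi>0\}^{-2/3}\int\phi^2$ for all nonzero Lipschitz $\phi\ge0$. Then $Y(S^3,[g])\ge\kappa/256$, by the truncation argument of \cite{BCLS}. Indeed, given a Lipschitz $u\ge0$, put $u_j=\min\{(u-2^j)_+,2^j\}$ and $a_j=2^{6j}Vol\{u>2^j\}$ for $j\in\mathbb{Z}$. Then $\sum Q(u_j)\le Q(u)$ because $R\ge0$, and $a_{j+1}\le64\kappa^{-1}Q(u_j)\,a_j^{2/3}$. Summing gives $(\sum a_j)^{1/3}\le64\kappa^{-1}Q(u)$, while $\int u^6\le64\sum a_j$.

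Since $Y(S^3,[g])<\ep_1$, after rescaling $g$ we can therefore find a nonzero $\phi\ge0$ with
$$Q(\phi)\le\int\phi^2,\qquad Vol\{\phi>0\}\le C\ep_1^{3/2}.$$
Choose functions $\xi_i\ge0$ supported in balls of radius $1$, with $\sum\xi_i^2=1$ and $\sum|\nabla\xi_i|^2\le C$. Then $\sum Q(\xi_i\phi)\le C\int\phi^2$. So some $\psi=\xi_i\phi\neq0$, supported in a ball $B=B(p,1)$, satisfies $Q(\psi)\le C\int\psi^2$.

For a small absolute $s>0$ we have $\|\psi-e^{s\triangle}\psi\|_{L^2}\le\frac12\|\psi\|_{L^2}$. The Li--Yau upper bound then gives
$$
\int\psi^2\le4\int\psi\,e^{2s\triangle}\psi\le\frac{C}{Vol\,B}\Big(\int\psi\Big)^2\le\frac{C\ep_1^{3/2}}{Vol\,B}\int\psi^2 .
$$
Let $x=(p,1)$. This chain of inequalities shows that $Vol\,B\le C\ep_1^{3/2}$, so $N(x)\le\frac32\log\ep_1+C$. It also shows that $Q(\psi)\le C(\int\psi)^2/Vol\,B$. The Li--Yau lower bound gives $\nu(\psi)\ge c\int\psi/Vol\,B$, so $\theta\ge c$ by (\ref{var}).

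Thus $x$ is $A$-admissible for an absolute constant $A$. If $\ep_1$ is small, then $N(x)\le-Y_0(A)$, and Proposition \ref{p7} applies. \stop

\section{An example without horizons}

Here we show that Theorem \ref{t2} fails if $P$ is chosen in advance. We use cylinders with slowly varying cross-sections, a device familiar from constructions of positive Ricci curvature such as \cite{CN}.

\begin{prop}
For every $\delta>0$ there are a metric $g$ on $S^3$ with $Ric(g)>0$ and $Y(S^3,[g])<\delta$, and a point $P$, such that $X_P$ contains no closed minimal surface.
\end{prop}

\pf A cutoff function at radius $r$ on the flat manifold $S^1\times\R^2$ has Yamabe quotient $O(r^{-2/3})$. So if $\gamma$ is the metric of a sufficiently long ellipsoid of revolution, then $\R\times(S^2,\gamma)$ carries a compactly supported function with Yamabe quotient less than $\delta$.

By uniformization and Moser's lemma, there is a smooth even path $\gamma(\sigma)$, $\sigma\in\R$, of metrics on $S^2$ with positive Gauss curvature $\kappa$ and a fixed area form, such that $\gamma(\sigma)=\gamma$ for $|\sigma|\le1$ and $\gamma(\sigma)$ is a fixed round metric for $|\sigma|\ge2$. Let $\kappa_0$ be the curvature of this round metric. On $\R\times S^2$ consider
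$$\bar g=ds^2+\gamma(\ep s),\qquad g=e^{2w(s)}\bar g .$$
Take $w=-\frac12b\,\ep^2s^2$ for $|s|\le2/\ep$. Extend $w$ so that $w''<0$, $w'^2<\kappa_0$, and $w=\mathrm{const}-\log\cosh(\sqrt{\kappa_0}\,(|s|-s_0))$ for large $|s|$. Then $g$ closes up to a smooth metric on $S^3$, and $Y(S^3,[g])<\delta$ when $\ep$ is small.

The slices $\{s\}\times S^2$ are minimal for $\bar g$, and their second fundamental form is $O(\ep)$. For a $\bar g$-unit vector $X$ tangent to a slice,
\begin{gather*}
Ric_g(\partial_s,\partial_s)=-2w''+O(\ep^2),\qquad Ric_g(\partial_s,X)=O(\ep),\\
Ric_g(X,X)=\kappa-w''-w'^2+O(\ep).
\end{gather*}
The error terms vanish for $|s|\ge2/\ep$, and those in the first line do not depend on $b$. Hence $Ric(g)>0$ if $b$ is large and then $\ep$ is small.

Let $P$ be the point $s=+\infty$. The metric of $X_P$ is $u^4\bar g$, where $u>0$ solves $L_{\bar g}u=0$ and decays exponentially as $s\to-\infty$. Since $R(\bar g)=2\kappa+O(\ep^2)>0$, integration by parts gives
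\begin{equation}\label{flux}
\int_{\{s\}\times S^2}u\,\partial_su>0\qquad\text{for all }s.
\end{equation}

We claim that $\partial_su>0$ everywhere when $\ep$ is small. If not, take $\ep_i\to0$ and points at which $\partial_su\le0$. Translate these points to $s=0$, and normalize $u$ to equal $1$ there. By the Harnack inequality, a subsequence converges to a positive solution $u_\infty$ on a product $\R\times(S^2,\gamma(\sigma))$.

Let $\varphi>0$ be the first eigenfunction of $-8\triangle+2\kappa$ on the cross-section, with eigenvalue $8\omega^2$, where $\omega>0$. Because $u_\infty>0$, each of its Fourier coefficients is bounded by a multiple of the first one, which is $O(e^{\omega|s|})$. A nonzero higher coefficient would grow faster than this. So
$$u_\infty=(\alpha e^{\omega s}+\beta e^{-\omega s})\,\varphi,\qquad\alpha,\beta\ge0 .$$
The limit of (\ref{flux}) forces $\beta=0$. Then $\partial_su_\infty>0$, a contradiction.

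The slices have mean curvature $4u^{-3}\partial_su>0$ in $X_P$. A closed minimal surface would touch one of them from the inside, at a point where $s$ is largest. The maximum principle rules this out. \stop

\end{document}
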